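\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\EE}{\mathcal E}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\sideset{}{^{*}}\sum}
\newcommand{\odd}{\sideset{}{^{\prime}}\sum}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\artanh}{artanh}

\title{Two primes plus powers of two\\[3pt]
A conditional bound $K\le4$ in the Linnik--Goldbach problem}
\author{Claude}
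\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the least integer such that every sufficiently large even
integer is the sum of two primes and at most $K$ powers of $2$.
Assuming the Generalized Riemann Hypothesis, we prove $K\le4$.
The best earlier bound under this hypothesis is $K\le5$.
The new ingredient is a mean-square estimate for the exponential sum
over primes on the frequencies where the sum over powers of $2$ is
large. Earlier arguments could discard these frequencies when their
measure was below $N^{-1/2}$. We need only measure below $N^{-1/3}$.
We majorize the set by trigonometric polynomials built from blocks of
binary digits, and insert them in a bilinear estimate whose
off-diagonal part is controlled by the variance of primes in short
progressions. If the Elliott--Halberstam conjecture also holds, the
same proof gives $K\le3$. Given three cited constants, all numerical
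steps can be checked by hand.
\end{abstract}

\section{Statement and scope}

Let $K$ be the least integer for which every sufficiently large even
$N$ has a representation
\[
 N=p_1+p_2+2^{\nu_1}+\dots+2^{\nu_k},\qquad 0\le k\le K,
\]
with primes $p_1,p_2$ and positive integers $\nu_i$, not necessarily
distinct. We work under the Generalized Riemann Hypothesis,
\begin{equation}\label{hyp}
 \mathrm{GRH}:\qquad
 \Ree\rho=\tfrac12
 \quad\text{whenever $\rho$ is a nontrivial zero of a Dirichlet $L$-function.}
\end{equation}

\begin{theorem}\label{thm:four}
Assume \eqref{hyp}. Every sufficiently large even integer is the sum
of two primes and at most four powers of $2$.
\end{theorem}

\begin{theorem}\label{thm:three}
Assume \eqref{hyp} and the Elliott--Halberstam conjecture. Then three
powers of $2$ suffice.
\end{theorem}

A proof of \eqref{hyp} was announced by Alp\"oge in November 2026
\cite{Al}; see also \cite{BL}. We have not checked that proof, and we
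keep \eqref{hyp} as an explicit assumption. Granting it,
Theorem~\ref{thm:four} is unconditional.

Linnik \cite{Lin1,Lin2} showed that $K$ is finite, and Gallagher
\cite{Ga75} simplified the proof. Under GRH, the bound $K\le7$ is due to
Heath-Brown and Puchta \cite{HP} and to Pintz and Ruzsa \cite{PR}.
Johnston and Trudgian \cite{JT} lowered it to $6$, and Li and Liu
\cite{LL} to $5$. Without any hypothesis, Li and Liu proved $K\le6$ and
announced $K\le5$. The value $4$ was obtained in \cite{JT} from the
Elliott--Halberstam conjecture.

These results under GRH discard a set of frequencies by means of the
pointwise bound $N^{3/4+\eps}$ for the sum over primes. This requires
the set to have measure below $N^{-1/2}$. In
Sections~\ref{sec:majorant}--\ref{sec:exceptional} we replace $1/2$ by
$1/3$, and that is the new part of the paper. The sieve bound on the
minor arcs follows \cite{PR}. Two ideas come from Li and Liu \cite{LL}:
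the use of a signed combination of representation functions, and the
large-deviation argument of Section~\ref{sec:disc}, which keeps track
of the complex argument of the sum over powers of $2$.

As usual, $\e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to
$\Z$. A starred sum runs over reduced residues, and a primed sum over
odd squarefree positive integers. The letter $\eps$ denotes an
arbitrarily small positive number, which may change from line to line.
Implied constants may depend on $\eps$. Throughout, $N$ is a large even
integer.

\section{Sieve estimates and classical inputs}

Put $C_0=\prod_{p>2}(1-(p-1)^{-2})$, and for odd squarefree $d$ put
$f(d)=\prod_{p\mid d}(p-2)^{-1}$. For even $h\ne0$ the singular series is
\begin{equation}\label{eq:SS}
 \SSS(h)=\sum_{q\ge1}\frac{\mu^2(q)}{\ph(q)^2}\,c_q(h)
        =2C_0\odd_{d\mid h}f(d),
\end{equation}
where $c_q$ is Ramanujan's sum. We use Lichtman's upper-bound sieve
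\cite[Theorem 1.2]{Lich} in the form given in \cite[Proposition 2]{JT}.
Uniformly for even $h$ with $0<h<N$,
\begin{equation}\label{eq:sieve}
 \#\{p_1,p_2\le N:p_1-p_2=h\}
 \le\Bigl(\frac{C_1}2+o(1)\Bigr)\frac{\SSS(h)N}{\log^2N},
 \qquad C_1=6.7814.
\end{equation}
Under the Elliott--Halberstam conjecture one may take $C_1=4$
\cite[Proposition 3]{JT}.

Let $\ord(d)$ be the order of $2$ modulo $d$. Romanov's series
$R_0=\sum_d'f(d)/\ord(d)$ converges. Define $A_k$ by
\[
 1+A_k=\lim_{L\to\infty}\frac1{2L^{2k}}\sum
 \SSS\bigl(2^{\nu_1}+\dots+2^{\nu_k}-2^{\nu_{k+1}}-\dots-2^{\nu_{2k}}\bigr),
\]
where $1\le\nu_i\le L$ and terms with argument zero are omitted. One has
$1+A_1=C_0R_0$. Platt and Trudgian \cite[p.~55]{PT} and Khalfalah and
Pintz \cite[Theorem 2]{KP} proved, respectively,
\begin{equation}\label{eq:A}
 A_1<0.2785,\qquad A_2<0.05549.
\end{equation}
These bounds are also recorded in \cite[Section 3]{LL} and
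\cite[Section 3.1]{JT}.

Heath-Brown's identity \cite{HB} gives, for $n\le N$,
\begin{equation}\label{eq:HB}
 \Lambda(n)=\sum_{k=1}^3(-1)^{k-1}\binom3k
 \sum_{\substack{m_1\cdots m_kn_1\cdots n_k=n\\m_i\le N^{1/3}}}
 \mu(m_1)\cdots\mu(m_k)\log n_1.
\end{equation}
If $|\alpha-a/q|\le q^{-2}$ and $(a,q)=1$, then by \cite[Lemma 2.2]{V}
\begin{equation}\label{eq:typeI}
 \sum_{d\le D}\min\bigl(N/d,\|d\alpha\|^{-1}\bigr)
 \ll(N/q+D+q)\log(2Dq).
\end{equation}
Gallagher's lemma \cite[Lemma 1]{Ga70} states that, for a finite
sequence $(a_n)$ and $\xi>0$,
\begin{equation}\label{eq:gallagher}
 \int_{-\xi}^{\xi}\Bigl|\sum_na_n\e(n\beta)\Bigr|^2d\beta
 \ll\xi^2\int_\R\Bigl|\sum_{x<n\le x+1/(2\xi)}a_n\Bigr|^2dx.
\end{equation}
Finally, for a positive integer $H$ the Fej\'er kernel satisfies
\begin{equation}\label{eq:fejer}
 0\le F_H(y):=\sum_{|n|<H}\Bigl(1-\frac{|n|}H\Bigr)\e(ny)
 \ll\min\Bigl(H,\frac1{H\|y\|^2}\Bigr).
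\end{equation}

\section{Generating functions and a mean square under GRH}

Choose
\[
 \eta=10^{-4},\qquad J=10^5,\qquad
 \ell=\Bigl\lfloor\frac1J\log_2\frac N{\log N}\Bigr\rfloor,
 \qquad L=J\ell.
\]
Then $2^L\asymp N/\log N$ and $\log N\sim L\log2$. Put
\[
 S(\alpha)=\sum_{n\le N}\Lambda(n)\e(n\alpha),\qquad
 V(\beta)=\sum_{n\le N}\e(n\beta),\qquad
 g(\alpha)=\frac1L\sum_{\nu=1}^L\e(2^\nu\alpha).
\]
We have $\int_0^1|S|^2\sim N\log N$. For $k\ge2$ define
\begin{equation}\label{eq:rk}
 r_k(N)=\int_0^1S(\alpha)^2g(\alpha)^k\e(-N\alpha)\,d\alpha
 =\frac1{L^k}\sum_{\substack{n_1+n_2+2^{\nu_1}+\dots+2^{\nu_k}=N\\1\le\nu_i\le L}}
 \Lambda(n_1)\Lambda(n_2).
\end{equation}
Thus $r_k(N)\ge0$. Proper prime powers contribute
$O(N^{1/2}\log^2N)$ to $r_k(N)$.

Let $Q=N^{1/2-\eta}$ and $Q_0=N^{1/2}$. We denote by $\M$ the union in
$\R/\Z$ of the arcs
\[
 |\alpha-a/q|\le1/(qQ_0),\qquad q\le Q,\quad(a,q)=1,
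\]
and by $\m$ its complement. The arcs do not overlap, since $2Q<Q_0$.
For a reduced fraction $a/q$ write
\[
 \Delta_{a/q}(\beta)=S(a/q+\beta)-\frac{\mu(q)}{\ph(q)}V(\beta).
\]
The next estimate is of a familiar kind; compare \cite[Lemma 1]{KPP}.
We prove it because we need denominators well beyond $N^{1/2}$.

\begin{lemma}\label{lem:variance}
Under \eqref{hyp}, for $q\le N$ and $0<\xi\le1/2$,
\[
 \red_{a\bmod q}\int_{-\xi}^{\xi}|\Delta_{a/q}(\beta)|^2\,d\beta
 \ll q\,(\xi+1/N)\,N\log^4N.
\]
\end{lemma}
\begin{proof}
We may assume $\xi\ge1/N$. Let $\delta_\chi$ be $1$ if $\chi$ is
principal and $0$ otherwise, and put
$\Psi_\chi(\beta)=\sum_{n\le N}(\Lambda(n)\chi(n)-\delta_\chi)\e(n\beta)$.
Then
\[
 \Delta_{a/q}(\beta)=\frac1{\ph(q)}\sum_{\chi\bmod q}
 \tau(\overline\chi)\chi(a)\Psi_\chi(\beta)+O(\log^2N),
\]
where $\tau(\chi)$ is the Gauss sum. By orthogonality and
$\sum_\chi|\tau(\chi)|^2=\ph(q)^2$, it is enough to prove
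$\int_{-\xi}^\xi|\Psi_\chi|^2\ll\xi N\log^4N$ for each $\chi$.
Put $h=1/(2\xi)$. By \eqref{eq:gallagher}, this follows from
\begin{equation}\label{eq:selberg}
 \int_\R\Bigl|\sum_{\substack{x<n\le x+h\\1\le n\le N}}
 (\Lambda(n)\chi(n)-\delta_\chi)\Bigr|^2dx\ll hN\log^4N.
\end{equation}

Under \eqref{hyp} the inner sum is always $O(N^{1/2}\log^2N)$
\cite[Chapter 20]{Dav}. This disposes of $x\le2h$ and $x\ge N-h$.
For the other $x$, the explicit formula \cite[Chapter 19]{Dav} expresses
the inner sum as
\[
 -\sum_{|\gamma|\le N}\frac{(x+h)^\rho-x^\rho}{\rho}+O(\log^2N).
\]
Here $\rho=1/2+i\gamma$ runs over the zeros belonging to the primitive
character that induces $\chi$. Each unit interval contains $O(\log N)$
of these ordinates. Hence, for arbitrary coefficients $a_\gamma$,
\begin{equation}\label{eq:zeros}
 \int_X^{3X}\Bigl|\sum_\gamma a_\gamma u^{i\gamma}\Bigr|^2du
 \ll X\sum_{\gamma,\gamma'}\frac{|a_\gamma a_{\gamma'}|}{1+|\gamma-\gamma'|}
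 \ll X\log^2N\sum_\gamma|a_\gamma|^2.
\end{equation}
Consider $X\le x\le2X$, where $X\ge2h$. For $|\gamma|\le X/h$, write the
summand as $\int_x^{x+h}u^{\rho-1}du$. By Cauchy's inequality and
\eqref{eq:zeros}, these zeros contribute $O(h^2(X/h)\log^3N)$ to the
integral. For $|\gamma|>X/h$, apply \eqref{eq:zeros} to the two terms
separately, with $a_\gamma=1/\rho$. This gives $O(X^2(h/X)\log^3N)$.
Both bounds are $O(hX\log^3N)$, and summing over dyadic $X$ proves
\eqref{eq:selberg}.
\end{proof}

The following consequence says that no dilation of the minor arcs
places much of the mass of $|S|^2$ near $0$.

\begin{lemma}\label{lem:dilate}
Under \eqref{hyp}, for integers $H,n$ with $16\le H\le Q$ and
$0<|n|\le16N/H$,
\[
 \int_\m|S(\alpha)|^2F_H(n\alpha)\,d\alpha\ll N^{1+\eps}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:fejer} and a dyadic decomposition of $\|n\alpha\|$, it
suffices to show that
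\begin{equation}\label{eq:dilate}
 \int_{\alpha\in\m,\ \|n\alpha\|\le\theta}|S(\alpha)|^2\,d\alpha
 \ll\theta N^{1+\eps}\qquad(1/H\le\theta\le1/2).
\end{equation}
Each such $\alpha$ equals $a/q+\beta$ with $q\mid n$, $(a,q)=1$ and
$|\beta|\le\theta/|n|$. Use
\[
 |S(\alpha)|^2\le2|\Delta_{a/q}(\beta)|^2+2|V(\beta)|^2/\ph(q)^2.
\]
We have $q(\theta/|n|+1/N)\le\theta+16/H\ll\theta$. By
Lemma~\ref{lem:variance} and the divisor bound, the first term
contributes $O(\theta N^{1+\eps})$.

For $q>Q$, the second term contributes $O(N/\ph(q))$ after summation
over $a$. For $q\le Q$, the condition $\alpha\in\m$ forces
$|\beta|>1/(qQ_0)$. Since $V(\beta)\ll1/|\beta|$, the contribution is
then $O(qQ_0/\ph(q))$. The sum over $q\mid n$ is $O(N^{1+\eps}/Q)$, and
$1/Q\le\theta$.
\end{proof}

\section{The principal term and the singular series}

\begin{lemma}\label{lem:major}
Under \eqref{hyp}, for even $n,h$ with $0<n\le N$ and $0<|h|\le N$,
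\begin{align*}
 \int_\M S(\alpha)^2\e(-n\alpha)\,d\alpha&=n\SSS(n)+O(N^{1-\eta/3}),\\
 \int_\M|S(\alpha)|^2\e(h\alpha)\,d\alpha&=(N-|h|)\SSS(h)+O(N^{1-\eta/3}),\\
 \int_\M|S(\alpha)|^2\,d\alpha&=N\log Q+O(N).
\end{align*}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:variance}, the integrals of $|\Delta_{a/q}|^2$ over the
major arcs add up to $O(N^{1+\eps}Q/Q_0)=O(N^{1-\eta+\eps})$. By Cauchy's
inequality we may therefore replace $S(a/q+\beta)$ by
$\mu(q)V(\beta)/\ph(q)$, at a cost $O(N^{1-\eta/3})$. Extending each
integral to $|\beta|\le1/2$ costs
$\sum_{q\le Q}qQ_0/\ph(q)\ll N^{1-\eta}$.

The three complete integrals over $\beta$ equal $n-1$, $N-|h|$ and $N$.
For the first two formulas, note that the terms $q>Q$ of
\eqref{eq:SS} total $O(N^\eps/Q)$, because $|c_q(h)|=\ph((q,h))$ for
squarefree $q$. For the third, use
$\sum_{q\le Q}\mu^2(q)/\ph(q)=\log Q+O(1)$.
\end{proof}

For a fraction with odd denominator put
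\[
 z(a/q)=\frac1{\ord(q)}\sum_{\nu=1}^{\ord(q)}\e(2^\nu a/q).
\]
This does not change when the fraction is reduced. The averaging in the
next proof follows \cite{KP} and \cite[Section 3]{LL}.

\begin{lemma}\label{lem:average}
For $k\ge1$,
\begin{equation}\label{eq:Ak}
 A_k=\odd_{q>1}\frac1{\ph(q)^2}\red_{a\bmod q}|z(a/q)|^{2k}.
\end{equation}
Under \eqref{hyp}, if $\Pi(z)$ is a fixed polynomial divisible by $z^2$, then
\begin{equation}\label{eq:principal}
 \int_\M S(\alpha)^2\,\Pi(g(\alpha))\,\e(-N\alpha)\,d\alpha
 =2N\odd_{q\ge1}\frac1{\ph(q)^2}\red_{a\bmod q}
 \Pi(z(a/q))\,\e(-aN/q)+o(N).
\end{equation}
\end{lemma}
\begin{proof}
It suffices to take $\Pi(z)=z^k$ with $k\ge2$. By
Lemma~\ref{lem:major} and $\SSS(n)\ll\log\log N$, the integral is $N$
times the mean of $\SSS(n)$ over $n=N-2^{\nu_1}-\dots-2^{\nu_k}$, up to
$o(N)$. Insert the divisor sum \eqref{eq:SS} and split it at a fixed $D$.

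For $d>D$, fix all exponents but one, so that $n=m-2^\nu$. At most
$L/\ord(d)+1$ values of $\nu$ give $d\mid n$. There are none unless $d$
divides the product $T$ of the nonzero numbers $|m-2^\nu|$. Since
$\log T\ll L^2$, we have
$\sum'_{d\mid T}f(d)\ll T/\ph(T)\ll\log L$. So the terms $d>D$ contribute
\[
 \ll\odd_{d>D}\frac{f(d)}{\ord(d)}+\frac{\log L}L
\]
to the mean. For $d\le D$, the proportion of tuples with $d\mid n$ is
\[
 \frac1d\sum_{a\bmod d}z(a/d)^k\e(-aN/d)+O_D(1/L).
\]
Now $d^{-1}\sum_{a\bmod d}|z(a/d)|^2=1/\ord(d)$, so the resulting double
series converges absolutely and uniformly in $N$. Let $N\to\infty$ and
then $D\to\infty$. The mean of $\SSS(n)$ is thus
\[
 2C_0\odd_d\frac{f(d)}d\sum_{a\bmod d}z(a/d)^k\e(-aN/d)+o(1).
\]
Reduce $a/d$ to lowest terms. For odd squarefree $q$, the Euler product
gives $C_0\sum'_{d\equiv0\,(q)}f(d)/d=\ph(q)^{-2}$. This proves
\eqref{eq:principal}.

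The same argument applies to the mean that defines $A_k$, with
$|z(a/d)|^{2k}$ in place of $z(a/d)^k\e(-aN/d)$. The omitted tuples form
a proportion $O(1/L)$. This proves \eqref{eq:Ak}.
\end{proof}

\section{The sieve bound on the minor arcs}

\begin{lemma}\label{lem:minor}
Under \eqref{hyp},
\[
 \int_\m|S(\alpha)g(\alpha)|^2\,d\alpha\le2N(B+o(1)),\qquad
 B=\Bigl(\frac{C_1}2-1\Bigr)(1+A_1)+\Bigl(\frac14+\frac\eta2\Bigr)\log2.
\]
For $C_1=6.7814$ we have $B<3.23$, and for $C_1=4$ we have $B<1.452$.
\end{lemma}
\begin{proof}
Expand
\[
 |g(\alpha)|^2=\frac1L+\frac1{L^2}\sum_{\nu\ne\nu'}
 \e\bigl((2^\nu-2^{\nu'})\alpha\bigr).
\]
On the whole circle, \eqref{eq:sieve} and the definition of $A_1$ give
\[
 \int_0^1|Sg|^2\le N\bigl(\log2+C_1(1+A_1)+o(1)\bigr).
\]
Proper prime powers are absorbed by the error term. On the major arcs,
Lemma~\ref{lem:major} gives
\[
 \int_\M|Sg|^2=N\bigl((\tfrac12-\eta)\log2+2(1+A_1)+o(1)\bigr).
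\]
Subtract the second formula from the first. For the numerical values,
use \eqref{eq:A}, $2.3907\cdot1.2785<3.0566$ and
$(1/4+\eta/2)\log2<0.1734$.
\end{proof}

\section{A disc for the sum over powers of two}\label{sec:disc}

Put
\[
 b=0.426,\qquad c=\frac b4=0.1065,\qquad
 r^2=\frac b2+\frac{b^2}{16}=0.22434225\quad(r>0).
\]
The condition $|z-c|\ge r$ is equivalent to $2|z|^2\ge b(1+\Ree z)$.
The frequencies that we shall discard form the set
\begin{equation}\label{eq:E}
 \EE=\{\alpha\in\R/\Z:|g(\alpha)-c|\ge r\}.
\end{equation}
Write
\[
 \kappa=\frac13+2\eta,\qquad
 g_\ell(y)=\frac1\ell\sum_{\nu=0}^{\ell-1}\e(2^\nu y).
\]
The next lemma is the large-deviation argument of \cite[Section 5]{LL},
arranged so that it can be applied to separate blocks of digits.

\begin{lemma}\label{lem:affine}
There is a finite family of real affine functions $\Phi$ on $\mathbb C$,
independent of $N$, with the following properties.
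\begin{enumerate}
\item If $|z|\le1$ and $|z-c|\ge r$, then $\Phi(z)>\kappa\log2$ for some
$\Phi$ in the family.
\item Every $\Phi$ in the family satisfies
$\int_0^1\exp\bigl(\ell\,\Phi(g_\ell(y))\bigr)\,dy\ll1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda=\sqrt b$ and $t=\artanh\lambda$. The function
$x\mapsto\log\cosh\sqrt x$ is concave, since its derivative
$\tanh\sqrt x/(2\sqrt x)$ decreases. Hence
\begin{equation}\label{eq:tangent}
 \log\cosh u\le\log\cosh t+\frac\lambda{2t}(u^2-t^2)\qquad(u\in\R).
\end{equation}
Fix $z$ with $|z|\le1$ and $|z-c|\ge r$; then $z\ne0$. Put
$\zeta=\lambda t/z$ and $u(y)=\Ree(\zeta\e(y))$.

Since $u(y+1/2)=-u(y)$, the function $h=e^u/\cosh u$ satisfies
$h(y)+h(y+1/2)=2$. Averaging over $y$ and $y+1/2$ removes the first
factor of the product below. Induction then gives
\begin{equation}\label{eq:product}
 \int_0^1\prod_{\nu=0}^{\ell-1}h(2^\nu y)\,dy=1.
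\end{equation}
We have $2u(y)^2=|\zeta|^2+\Ree(\zeta^2\e(2y))$ and
$\ell g_\ell(2y)=\ell g_\ell(y)+O(1)$. By \eqref{eq:tangent}, the logarithm
of the product in \eqref{eq:product} is therefore at least
$\ell\,\Phi_z(g_\ell(y))-O(1)$, where
\[
 \Phi_z(v)=\Ree(\zeta v)-\frac\lambda{4t}\bigl(|\zeta|^2+\Ree(\zeta^2v)\bigr)
 +\frac{\lambda t}2-\log\cosh t.
\]
Thus $\Phi_z$ has the second property. At $v=z$ we obtain
\begin{align*}
 \Phi_z(z)&=\lambda t-\log\cosh t
 +\frac{\lambda t}2\Bigl(1-\frac{b(1+\Ree z)}{2|z|^2}\Bigr)\\
 &\ge\lambda t-\log\cosh t=\sum_{k\ge1}\frac{b^k}{2k(2k-1)}.
\end{align*}
The first four terms of the series add up to more than
\[
 0.213+0.01512+0.00257+0.00058>0.2312>\kappa\log2.
\]
So the open half-planes $\{v:\Phi_z(v)>\kappa\log2\}$ cover the compact
set of admissible $z$. A finite subcover gives the family.
\end{proof}

\section{Majorants built from blocks of digits}\label{sec:majorant}

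We need majorants of $\EE$ with a small constant term and a small sum
of absolute coefficients. Sums of this second kind control bilinear
forms in the work of Mauduit and Rivat \cite{MR} and Maynard \cite{May}
on the digits of primes. Here it is the frequency whose digits are
restricted. The two quantities pull in opposite directions, and we
balance them by choosing how many blocks of digits to inspect.

\begin{lemma}\label{lem:majorant}
Let $1\le j\le J$ and $Y=2^{j\ell}$. There is a trigonometric polynomial
$W(\alpha)=\sum_hw(h)\e(h\alpha)$ with $W\ge0$ everywhere, $W\ge1$ on
$\EE$, and
\begin{equation}\label{eq:majorant}
 w(0)\ll Y^{-\kappa},\qquad\sum_h|w(h)|\ll Y^{(1-\kappa)/2}.
\end{equation}
In particular, the measure of $\EE$ is $O(N^{-1/3-2\eta+\eps})$.
\end{lemma}
\begin{proof}
Put $y_i=2^{1+i\ell}\alpha$ for $0\le i<J$. Then $g(\alpha)$ is the mean
of the $J$ numbers $g_\ell(y_i)$. Let $\alpha\in\EE$, and choose $\Phi$
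from Lemma~\ref{lem:affine} with $\Phi(g(\alpha))>\kappa\log2$. Since
$\Phi$ is affine, the set $I$ of the $j$ indices with the largest values
$\Phi(g_\ell(y_i))$ satisfies
\begin{equation}\label{eq:blocks}
 \sum_{i\in I}\Phi(g_\ell(y_i))>j\kappa\log2.
\end{equation}
There are $O(1)$ pairs $(\Phi,I)$. It is enough to majorize the set
\eqref{eq:blocks} for each pair and then add the majorants.

For the moment regard the $y_i$, $i\in I$, as independent variables. Let
$M=2^{\ell-1}$, and divide $(\R/\Z)^I$ into cubes of side $1/M$ centred
at the points $(a_i/M)_{i\in I}$. Let $\mathcal A$ be the set of vectors
$(a_i)$ whose cube contains a solution of \eqref{eq:blocks}. The function
$\ell g_\ell$ has derivative $O(M)$. Hence, throughout each of these cubes,
\[
 \ell\sum_{i\in I}\Phi(g_\ell(y_i))\ge\kappa\log Y-O(1).
\]
The exponential of the left side has integral $O(1)$, by the second
property in Lemma~\ref{lem:affine}. Therefore
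\begin{equation}\label{eq:cubes}
 |\mathcal A|\,M^{-j}\ll Y^{-\kappa}.
\end{equation}

Define
\[
 U(y)=3^j\sum_{(a_i)\in\mathcal A}\ \prod_{i\in I}\frac1MF_M(y_i-a_i/M).
\]
We have $F_M(y)/M\ge4/\pi^2>1/3$ for $\|y\|\le1/(2M)$, and
$\sum_{a\bmod M}F_M(y-a/M)=M$. Thus $0\le U\le3^j$, and $U\ge1$ on the
set \eqref{eq:blocks}. By \eqref{eq:cubes}, the integrals of $U$ and
$U^2$ are both $O(Y^{-\kappa})$. The frequencies $(k_i)$ of $U$ satisfy
$|k_i|<M$, so there are at most $Y$ of them. By Cauchy's inequality and
Parseval's identity, the absolute values of the coefficients of $U$ add
up to $O(Y^{(1-\kappa)/2})$.

Now substitute $y_i=2^{1+i\ell}\alpha$. The frequency $(k_i)$ becomes
$2\sum_ik_i2^{i\ell}$, which vanishes only if every $k_i$ does. So the
constant term is unchanged, and the sum of absolute coefficients does
not increase. This proves \eqref{eq:majorant}. The last assertion is the
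case $j=J$.
\end{proof}

\section{A bilinear estimate against the primes}

We estimate the correlation of a bilinear sum with $S$ on a set of minor
arcs. Keeping the factor $S$ is what allows Lemma~\ref{lem:dilate} to
control the off-diagonal terms.

\begin{lemma}\label{lem:bilinear}
Assume \eqref{hyp}. Let $E\subseteq\m$ be measurable, and let
$W(\alpha)=\sum_hw(h)\e(h\alpha)$ be a nonnegative trigonometric
polynomial with $W\ge1$ on $E$. Let $P$ be an integer with
$4\le P\le N^{1/3}$, and let
\[
 T(\alpha)=\sum_{P\le m<2P}\ \sum_{n\le N/m}a_mb_n\e(mn\alpha),
 \qquad|a_m|,|b_n|\le1.
\]
Then
\begin{equation}\label{eq:bilinear}
 \Bigl|\int_ET(\alpha)\overline{S(\alpha)}\,d\alpha\Bigr|^2
 \ll N^{2+\eps}\Bigl(Pw(0)+\frac1P\sum_h|w(h)|\Bigr)+1.
\end{equation}
\end{lemma}
\begin{proof}
Put $s(k)=\int_E\overline{S(\alpha)}\e(k\alpha)\,d\alpha$, so that
$s(k)\ll(N\log N)^{1/2}$. The integral in \eqref{eq:bilinear} is the sum
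of $a_mb_ns(mn)$ over $P\le m<2P$ and $n\le N/P$, subject to $mn\le N$.
Remove the last condition by Perron's formula, at the point $N+1/2$, on
the line of real part $1/\log N$, and up to height $N^4$. This costs a
factor $O(\log N)$ and an additive error $O(1)$. The new coefficients
are again bounded by $1$, and we keep the same names for them.

Let $H=2\lceil N/P\rceil$. By Cauchy's inequality,
\begin{equation}\label{eq:cauchy}
 \Bigl|\sum_{n\le N/P}b_n\sum_ma_ms(mn)\Bigr|^2\le\frac{2N}P\,\Sigma,
 \qquad
 \Sigma=\sum_{|n|<H}\Bigl(1-\frac{|n|}H\Bigr)\Bigl|\sum_ma_ms(mn)\Bigr|^2.
\end{equation}
Expanding the square gives
\[
 \Sigma=\sum_{P\le m,m'<2P}a_m\overline{a_{m'}}\int_E\int_E
 \overline{S(\alpha)}S(\alpha')F_H(m\alpha-m'\alpha')\,d\alpha'\,d\alpha.
\]
The kernel is even and nonnegative. From
$2|S(\alpha)S(\alpha')|\le|S(\alpha)|^2+|S(\alpha')|^2$ and symmetry, we get
\[
 \Sigma\le\int_E|S(\alpha)|^2\sum_{P\le m,m'<2P}
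 \int_0^1W(\alpha')F_H(m\alpha-m'\alpha')\,d\alpha'\,d\alpha.
\]
Every term is nonnegative, for any integer $m$. We may therefore extend
the sum over $m$ to $|m|<4P$, with the weight $2(1-|m|/(4P))$.
Expanding $F_H$, integrating over $\alpha'$ and summing over $m$, we find
\begin{equation}\label{eq:expanded}
 \Sigma\le2\sum_{P\le m'<2P}\ \sum_{|n|<H}|w(m'n)|
 \int_\m|S(\alpha)|^2F_{4P}(n\alpha)\,d\alpha.
\end{equation}

The terms with $n=0$ contribute $O(P^2w(0)N\log N)$. For $n\ne0$ we have
$|n|\le4N/P$ and $16\le4P\le Q$. By Lemma~\ref{lem:dilate}, the integral
in \eqref{eq:expanded} is then $O(N^{1+\eps})$. Each nonzero $h$ occurs
as $m'n$ only $O(N^\eps)$ times. Hence
\[
 \Sigma\ll N^{1+\eps}\Bigl(P^2w(0)+\sum_h|w(h)|\Bigr),
\]
and \eqref{eq:cauchy} completes the proof.
\end{proof}

\section{The mean square on the exceptional frequencies}\label{sec:exceptional}

\begin{lemma}\label{lem:exceptional}
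Under \eqref{hyp}, with $\EE$ as in \eqref{eq:E},
\[
 \int_{\m\cap\EE}|S(\alpha)|^2\,d\alpha\ll N^{1-\eta/5}.
\]
\end{lemma}
\begin{proof}
Put $E=\m\cap\EE$. Apply \eqref{eq:HB} to one factor $S$, and restrict
each of the at most six variables to an interval $[X,2X)$ with $X$ a
power of $2$. We call $X$ the size of the variable. This writes $S$ as a
sum of $O(\log^6N)$ pieces $T$. It suffices to prove, for each piece,
\begin{equation}\label{eq:piece}
 \int_ET(\alpha)\overline{S(\alpha)}\,d\alpha\ll N^{1-3\eta/14+\eps}.
\end{equation}
Let $P$ be the largest size occurring in $T$.

Suppose first that $P<N^{1/7}$. Then $T$ has length $O(N^{6/7})$ and
coefficients $O(N^\eps)$. By Cauchy's inequality and Parseval's identity,
the integral is $O(N^{13/14+\eps})$.

Suppose next that $P>N^{1/3}$. The variable of size $P$ is one of the
$n_i$, so its weight is $1$ or $\log n_i$. The product $d$ of the other
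variables is at most $N^{2/3}$. For $\alpha\in\m$, Dirichlet's theorem
gives a reduced fraction $a/q$ with $Q<q\le Q_0$ and
$|\alpha-a/q|\le q^{-2}$. Partial summation and \eqref{eq:typeI} give
\[
 T(\alpha)\ll N^\eps\sum_{d\le N^{2/3}}\min\bigl(N/d,\|d\alpha\|^{-1}\bigr)
 \ll N^{2/3+\eps}.
\]
The measure bound in Lemma~\ref{lem:majorant} now yields
$\int_E|T|^2\ll N^{1-2\eta+\eps}$. By Cauchy's inequality, the integral in
\eqref{eq:piece} is $O(N^{1-\eta+\eps})$.

Finally, suppose that $N^{1/7}\le P\le N^{1/3}$. Let $m$ be the variable
of size $P$, and let $n$ be the product of the others. Then $T$ is
$O(N^\eps)$ times a sum of the shape in Lemma~\ref{lem:bilinear}. Take
the majorant of Lemma~\ref{lem:majorant} with
\[
 j=\Bigl\lfloor\frac{3J\log P}{\log N}\Bigr\rfloor.
\]
Then $1\le j\le J$ and $P^3N^{-2/J}\ll Y\le P^3$. Since
$3\kappa=1+6\eta$ and $N^{2\kappa/J}\le N^{\eta/10}\le P^\eta$,
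\eqref{eq:majorant} gives
\[
 Pw(0)\ll P^{1-3\kappa}N^{2\kappa/J}\le P^{-5\eta},\qquad
 \frac1P\sum_h|w(h)|\ll P^{(1-3\kappa)/2}=P^{-3\eta}.
\]
By Lemma~\ref{lem:bilinear}, the integral in \eqref{eq:piece} is
$O(N^{1+\eps}P^{-3\eta/2})$. As $P\ge N^{1/7}$, this proves
\eqref{eq:piece}.
\end{proof}

\section{Completion of the two bounds}

For Theorem~\ref{thm:four} take $\Pi(z)=z^2(z-c)^2$. By \eqref{eq:rk},
\begin{equation}\label{eq:signed}
 r_4(N)-2c\,r_3(N)+c^2r_2(N)
 =\int_0^1S(\alpha)^2\,\Pi(g(\alpha))\,\e(-N\alpha)\,d\alpha.
\end{equation}
Outside $\EE$ we have $|\Pi(g)|\le r^2|g|^2$, and on $\EE$ we have
$\Pi(g)\ll1$. By Lemmas~\ref{lem:minor} and~\ref{lem:exceptional}, the
contribution of the minor arcs is at most
\begin{equation}\label{eq:final-minor}
 2N(0.22435\cdot3.23+o(1))\le2N(0.7247+o(1))
\end{equation}
in absolute value.

For the major arcs we use \eqref{eq:principal}. The term $q=1$ of the
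series is $(1-c)^2>0.7983$. For $q=3$ we have $z(a/3)=-1/2$ and
$c_3(N)\ge-1$, so this term is at least
\[
 -\frac1{16}\Bigl(\frac12+c\Bigr)^2>-0.023.
\]
The modulus $3$ contributes $1/8$ to $A_1$ and $1/32$ to $A_2$ in
\eqref{eq:Ak}. Since $|\Pi(z)|=|z^2-cz|^2$, Minkowski's inequality and
\eqref{eq:A} bound the terms $q>3$ in absolute value by
\[
 \Bigl(\sqrt{A_2-1/32}+c\sqrt{A_1-1/8}\Bigr)^2
 <(0.1557+0.1065\cdot0.3918)^2<0.0391.
\]
The major arcs therefore contribute at least $2N(0.7362+o(1))$.
Comparing with \eqref{eq:final-minor}, and using $r_3(N)\ge0$, we obtain
\[
 r_4(N)+c^2r_2(N)\ge2N(0.0115+o(1))>\frac N{50}
\]
for all large even $N$. Proper prime powers account for only
$O(N^{1/2}\log^2N)$ of the left side. So $N$ is the sum of two primes and
either two or four powers of $2$. This proves Theorem~\ref{thm:four}.

For Theorem~\ref{thm:three} take $\Pi(z)=z^2(z-c)$ and $C_1=4$. Outside
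$\EE$ we have $|\Pi(g)|\le r|g|^2$, with $r<0.4737$. The minor arcs now
contribute at most
\[
 2N(0.4737\cdot1.452+o(1))\le2N(0.688+o(1))
\]
in absolute value. In \eqref{eq:principal} the term $q=1$ is $0.8935$.
By the inequalities of Cauchy and Minkowski, the other terms total at most
\[
 \sqrt{A_1}\bigl(\sqrt{A_2}+c\sqrt{A_1}\bigr)
 <0.528\,(0.236+0.1065\cdot0.528)<0.155
\]
in absolute value. Hence
\[
 r_3(N)\ge r_3(N)-c\,r_2(N)\ge2N(0.0505+o(1))>\frac N{10}.
\]
Removing proper prime powers as before proves Theorem~\ref{thm:three}.

\begin{remark}
The condition $\kappa>1/3$ is used twice in Lemma~\ref{lem:exceptional}.
It offsets the pointwise bound $N^{2/3+\eps}$ for the linear sums. It is
also what makes the range $Y^{(1-\kappa)/2}<P<Y^\kappa$ for the bilinear
sums nonempty. The calculation for four powers works for any
$C_1\le6.85$ in \eqref{eq:sieve}, and that for three powers for any
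$C_1\le4.15$. We do not obtain $K\le3$ from GRH alone.
\end{remark}

\section{AI-use declaration}

This paper was written by Claude, an AI system made by Anthropic. The
constants in \eqref{eq:sieve} and \eqref{eq:A} are taken from the cited
papers and were not recomputed. The proofs have not been refereed or
checked by a proof assistant.

\begin{thebibliography}{99}\small
\bibitem{Al} L.~Alp\"oge, note announcing proofs of the Riemann hypothesis
and of GRH for Dirichlet $L$-functions, 20 November 2026,
\url{https://alpo.ge/remark.pdf}.
\bibitem{Dav} H.~Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
Springer, 2000.
\bibitem{Ga70} P.~X.~Gallagher, A large sieve density estimate near
$\sigma=1$, \emph{Invent. Math.} \textbf{11} (1970), 329--339.
\bibitem{Ga75} P.~X.~Gallagher, Primes and powers of 2,
\emph{Invent. Math.} \textbf{29} (1975), 125--142.
\bibitem{HB} D.~R.~Heath-Brown, Prime numbers in short intervals and a
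generalized Vaughan identity, \emph{Canad. J. Math.} \textbf{34} (1982),
1365--1377.
\bibitem{HP} D.~R.~Heath-Brown and J.-C.~Puchta, Integers represented as a
sum of primes and powers of two, \emph{Asian J. Math.} \textbf{6} (2002),
535--565.
\bibitem{JT} D.~R.~Johnston and T.~Trudgian, An update on the
Linnik--Goldbach problem, arXiv:2605.17825.
\bibitem{KPP} J.~Kaczorowski, A.~Perelli and J.~Pintz, A note on the
exceptional set for Goldbach's problem in short intervals,
\emph{Monatsh. Math.} \textbf{116} (1993), 275--282.
\bibitem{KP} A.~Khalfalah and J.~Pintz, On the representation of Goldbach
numbers by a bounded number of powers of two, in \emph{Elementare und
analytische Zahlentheorie}, Franz Steiner, Stuttgart, 2006, 129--142.
\bibitem{LL} H.~Li and Z.~Liu, $6$ powers of $2$ in the Linnik--Goldbach
problem, arXiv:2610.15784.
\bibitem{Lich} J.~D.~Lichtman, Primes in arithmetic progressions to large
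moduli, and Goldbach beyond the square-root barrier, with an appendix
joint with S.~Drappeau, arXiv:2309.08522.
\bibitem{Lin1} Yu.~V.~Linnik, Prime numbers and powers of two,
\emph{Trudy Mat. Inst. Steklov.} \textbf{38} (1951), 152--169.
\bibitem{Lin2} Yu.~V.~Linnik, Addition of prime numbers and powers of one
and the same number, \emph{Mat. Sb.} \textbf{32} (1953), 3--60.
\bibitem{BL} B.~Liu, On a complete written proof of the Generalized Riemann
Hypothesis for Dirichlet $L$-functions, arXiv:2611.38136.
\bibitem{MR} C.~Mauduit and J.~Rivat, Sur un probl\`eme de Gelfond: la somme
des chiffres des nombres premiers, \emph{Ann. of Math.} \textbf{171} (2010),
1591--1646.
\bibitem{May} J.~Maynard, Primes with restricted digits,
\emph{Invent. Math.} \textbf{217} (2019), 127--218.
\bibitem{PR} J.~Pintz and I.~Z.~Ruzsa, On Linnik's approximation to
Goldbach's problem, I, \emph{Acta Arith.} \textbf{109} (2003), 169--194.
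\bibitem{PT} D.~J.~Platt and T.~S.~Trudgian, Linnik's approximation to
Goldbach's conjecture, and other problems, \emph{J. Number Theory}
\textbf{153} (2015), 54--62.
\bibitem{V} R.~C.~Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed.,
Cambridge University Press, 1997.
\end{thebibliography}
\end{document}
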